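\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\epsilon\varepsilon
\let\setminus\smallsetminus
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
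\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Curves of Bounded Gonality\\ with Many Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every bound on the gonality we determine, up to finitely many exceptions, the complex curves with many automorphisms whose jacobians have complex multiplication. The result holds more generally for every bound on the index of an abelian subgroup of the automorphism group.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC classification: 14H37 (14H40, 14K22, 14F30)}}

\section{Introduction}
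\label{Intro}

Consider a compact Riemann surface $X$ of genus $g\ge2$, viewed as an algebraic curve, and put $G:=\Aut(X)$. One says that $X$ has \emph{many automorphisms} if the pair $(X,G)$ is rigid. By Wolfart \cite{Wolfart1997} (see \cite[Thm.\;2.1]{MP}) this happens exactly when $G\backslash X\cong\BP^1$ and the projection $X\to G\backslash X$ has three branch points. Oort \cite[Question\;5.18.(1)]{Oort} raised the question whether $\Jac(X)$ then has \emph{complex multiplication}, in the sense that its endomorphism algebra has a commutative semisimple $\BQ$-subalgebra of dimension~$2g$.

This is so if $X$ is a \emph{Fermat quotient}, by which we mean the target of a non-constant morphism from a Fermat curve. In general it is not so, as shown by Wolfart \cite{Wolfart2000}, who treated $g\le4$. M\"uller and Pink \cite{MP} settled the hyperelliptic case. They found three infinite families, all consisting of Fermat quotients, and 15 other curves, of which 5 have complex multiplication. Obus and Shaska \cite{OS} extended this to superelliptic curves $y^n=f(x)$ with $f$ separable. There, too, all but finitely many of the curves are Fermat quotients, and the others can be examined one at a time. Particular series of groups were studied by Carocca, Lange and Rodr\'iguez \cite{CLR}, Reyes-Carocca \cite{RC} and Yang \cite{Yang}, and most recently by Noulas \cite{Noulas}, who obtains infinitely many negative examples from Heisenberg groups.

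\medskip
Hyperelliptic curves are the curves of gonality~$2$. Here we answer Oort's question in every gonality, up to finitely many exceptions in each.

\begin{Thm}\label{MainGon}
For every $d$ there is a number $g_0(d)$ such that, for every curve $X$ with many automorphisms of gonality $\le d$ and genus $\ge g_0(d)$, the following are equivalent:
\begin{enumerate}
\item[(a)] The jacobian of $X$ has complex multiplication.
\item[(b)] The curve $X$ is a Fermat quotient.
\item[(c)] The curve $X$ is isomorphic to a curve in Table~\ref{TheTable}.
\end{enumerate}
\end{Thm}

\begin{table}[h]
\[\begin{array}{|c||c|c|}
\hline
{\large\strut} X & \text{Description} & \text{Genus}\\
\hline\hline
{\large\strut} \text{abelian type} & \text{an abelian covering of $\BP^1$ with three branch points} & g\ge2\\
\hline
{\large\strut} Z_n & v^2=u^n-1,\ \ w^2=u(u^n+1)\ \ \text{for even $n\ge2$} & 2n-1\\
\hline
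\end{array}\]
\caption{The infinite families with complex multiplication}
\label{TheTable}
\end{table}

The three families of \cite{MP} are of abelian type. The curves $Z_n$ are fiber products of members of two of them, and for large $n$ they are not of abelian type. Beyond gonality $2$ the problem no longer reduces to a finite list of curves. For instance, the trigonal curves $v^3=(u^n-1)/(u^n+1)$ have many automorphisms, and the theorem implies that only finitely many of their jacobians have complex multiplication (see Remark~\ref{Examples}).

The gonality enters only through a property of the group $G$, and what we actually prove is more general:

\begin{Thm}\label{Main}
For every $d$ there is a number $g_1(d)$ such that conditions (a), (b), (c) are equivalent for every curve $X$ with many automorphisms of genus $\ge g_1(d)$ whose automorphism group has an abelian subgroup of index $\le d$.
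\end{Thm}

As $|G|\le84(g-1)$, this covers all curves with many automorphisms of large genus that admit an abelian group of automorphisms of order $\ge\epsilon g$, for any fixed $\epsilon>0$. Our proof is by compactness. It gives no explicit values for $g_0(d)$ and $g_1(d)$, and unlike \cite{MP} and \cite{OS} it does not list the exceptions. Whether Theorem~\ref{Main} holds with a bound independent of $d$ is left open.

\medskip
If Theorem~\ref{Main} were false, there would be infinitely many counterexamples which are abelian coverings of one curve $Y$, branched over one finite set. Their character groups accumulate to a compact group of characters of positive dimension (Section~\ref{Cov}). We reduce modulo a large prime~$p$. Complex multiplication forces the Hodge filtration to be compatible with all iterates of the divided Frobenius, and for each character this is a condition on a line bundle on $Y$ and on the digits of its local exponents in base $p$ (Section~\ref{Crys}). For ordinary curves such a condition goes back to Dwork and Ogus \cite{DO}; it was applied to families of cyclic coverings by de Jong and Noot \cite{dJN} and Moonen \cite{Moonen}. We need it without ordinarity.

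Although our curves do not move in a family, the characters do. A comparison of degrees shows that the line bundle cannot vary in the jacobian of $Y$ (Section~\ref{Bundle}). Varying the digits then shows that the Hodge filtration is periodic under integral shifts of the exponents (Section~\ref{Expo}); this step is in the spirit of Dwork's Boyarsky principle \cite{Dwork}. The periodicity leads to a condition on Hodge numbers, akin to the sufficient condition of Streit \cite{Streit}, which can be solved completely (Section~\ref{Def}). Some group theory then produces Table~\ref{TheTable} (Section~\ref{Appl}), and Section~\ref{Gon} deduces Theorem~\ref{MainGon}. No machine computation is involved.

\section{Abelian coverings}
\label{Cov}

In Sections \ref{Cov} to \ref{Def} we fix a smooth connected projective curve $Y$ of genus $g_Y$ over $\bar\BQ\subset\BC$ and a non-empty finite set $\Sigma\subset Y(\bar\BQ)$. We put $U:=Y\setminus\Sigma$ and consider the compact torus $\BT:=\Hom(\pi_1(U),S^1)$. Its finite subgroups $M$ correspond to the connected abelian coverings $X_M\to Y$ that are unramified over~$U$. If $M$ is generated by $\chi$, we write~$X_\chi$.

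For $\chi\in\BT$ and $P\in\Sigma$ write the local monodromy at $P$ as $\exp(2\pi i\,a_P(\chi))$ with $0\le a_P(\chi)<1$. Let $\Delta_\chi$ be the set of $P$ with $a_P(\chi)\ne0$, viewed as a reduced divisor. We call $\chi$ \emph{ramified} if $\Delta_\chi\ne\emptyset$. For $\chi$ of finite order, the functions on $X_\chi$ with monodromy $\chi$ form a line bundle $L_\chi$ on~$Y$. The $\chi$-part of the de Rham complex of $X_\chi$ is
\[\nabla\colon L_\chi\longrightarrow L_\chi\otimes\Omega_Y(\Delta_\chi).\]
A local generator of $L_\chi$ at $P$ has order $a_P(\chi)$. Thus for every $n\ge1$ multiplication gives an identification
\begin{equation}\label{Power}
L_{\chi^n}\ =\ L_\chi^n\Bigl(\sum_{P\in\Sigma}\lfloor n\,a_P(\chi)\rfloor P\Bigr).
\end{equation}
In particular the class of $L_\chi$ in $\Pic(Y)\otimes\BQ$ is $-\sum_P a_P(\chi)P$.

\begin{Prop}\label{Limit}
Let $M_1,M_2,\ldots$ be finite subgroups of $\BT$ with $|M_i|\to\infty$. After passing to a subsequence, the smallest closed subgroup $\CM<\BT$ containing all $M_i$ has the following property: for every sufficiently large prime $p$, the elements of $\bigcup_iM_i$ of order prime to $p$ are dense in~$\CM$.
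\end{Prop}

\begin{Proof}
The closed subgroups of $\BT$ satisfy the descending chain condition. Choose $\CM$ minimal among those containing infinitely many $M_i$, and discard the other~$M_i$. Then every non-trivial continuous character $\lambda$ of $\CM$ is trivial on only finitely many~$M_i$. By a diagonal argument we may assume that, for each $\lambda$ and each prime $p$, the group $\lambda(M_i)$ is a $p$-group either for almost all $i$ or for only finitely many~$i$. Let $\Lambda_p$ be the group of those $\lambda$ for which the first alternative holds.

The sum of the $\Lambda_p$ is direct. Indeed, if a finite product of elements $\lambda_p\in\Lambda_p$ is trivial, then each $\lambda_p$ is trivial on almost all $M_i$ and hence trivial. As the character group of $\CM$ is finitely generated, $\Lambda_p$ is trivial for all large~$p$. For such $p$, every non-trivial $\lambda$ is non-trivial on the prime-to-$p$ part of almost all~$M_i$. By Weyl's criterion these parts become equidistributed in~$\CM$.
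\end{Proof}

\section{Crystalline condition for complex multiplication}
\label{Crys}

Let $p$ be an odd prime, put $k:=\bar\BF_p$, and let $W$ be the ring of Witt vectors of $k$, with quotient field $K_0$ and Frobenius automorphism~$\sigma$. We fix an embedding $\bar\BQ\hookrightarrow\bar K_0$.

For a smooth projective curve $X$ over $W$, the module $H:=H^1_{\rm dR}(X/W)$ carries the direct summand $\Fil:=H^0(X,\Omega_X)$ and the $\sigma$-linear crystalline Frobenius~$\phi$. By Mazur \cite{Mazur} we have
\begin{equation}\label{Strong}
\phi(\Fil)\subset pH\qquad\text{and}\qquad p^{-1}\phi(\Fil)+\phi(H)=H.
\end{equation}

\begin{Prop}\label{Lattice}
Suppose that $\Jac(X)$ has complex multiplication over $\bar K_0$, and let $A$ be an abelian group of automorphisms of $X$ of order prime to~$p$. Then there are a decomposition $H=\bigoplus_wH_w$ and a permutation $w\mapsto w'$ of the indices such that:
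\begin{enumerate}
\item[(a)] Each $H_w$ lies in an eigenspace of $A$, and $\Fil$ is the sum of some of the~$H_w$.
\item[(b)] We have $\phi(H_w)=pH_{w'}$ if $H_w\subset\Fil$, and $\phi(H_w)=H_{w'}$ otherwise.
\end{enumerate}
\end{Prop}

\begin{Proof}
By good reduction the Galois group of $K_0$ acts trivially on the $\ell$-adic Tate module for $\ell\ne p$, so all endomorphisms of $\Jac(X)$ are defined over~$K_0$. Let $E$ be a maximal commutative semisimple subalgebra of the endomorphism algebra that contains the image of $\BQ[A]$. All maximal commutative semisimple subalgebras have the same dimension, so $\dim E$ is the rank of~$H$. Thus $H[1/p]$ is free of rank $1$ over $E\otimes K_0$, and $\Fil[1/p]$ is the image of an idempotent $e\in E\otimes K_0$.

Let $R$ be the $W$-order of all $x\in E\otimes K_0$ with $xH\subset H$. We write $\sigma$ also for $1\otimes\sigma$, so that $\phi\circ x=\sigma(x)\circ\phi$. By (\ref{Strong}) any $x\in R$ satisfies
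\[\sigma(x)H\ =\ p^{-1}\phi(x\,\Fil)+\phi(xH)\ \subset\ H.\]
Hence $\sigma(R)\subset R$. As $\sigma$ stabilizes some lattice in $E\otimes K_0$ and preserves lengths, it follows that $\sigma(R)=R$. Let $\nu\ge0$ be minimal such that $x:=p^\nu e\in R$. If $\nu>0$, then $x\,\Fil\subset p\,\Fil$ and $xH\subset\Fil$, so the same formula gives $\sigma(x)\in pR$. Then $x\in pR$, contradicting minimality. Thus $e\in R$.

The projectors onto the eigenspaces of $A$ also lie in~$R$. Let $H_w$ be the images of the primitive idempotents of~$R$. Then (a) holds, and since $\sigma$ permutes these idempotents, (b) follows from~(\ref{Strong}).
\end{Proof}

One can also derive this from Wintenberger's functorial splitting of the Hodge filtration \cite{Win}. We now translate it into a condition on line bundles on~$Y$. Assume from here on that $p>2g_Y$ and that $p$ is so large that $Y$ has a smooth projective model over $W$ in which $\Sigma$ extends to disjoint sections. Fix a subset $\Delta\subset\Sigma$ and abbreviate $\Omega_\Delta:=\Omega_Y(\Delta)$.

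\medskip
Let $L$ be a line bundle on $Y_{k'}$ for an algebraically closed field $k'\supset k$. Then $L^p$ has a canonical connection, for which $p$-th powers are horizontal, and we put
\[\Gr(L):=H^0(L\otimes\Omega_\Delta)\oplus H^1(L),\qquad H(L):=\BH^1(L^p\to L^p\otimes\Omega_\Delta).\]
Cover $Y\otimes W/p^2W$ by affine open sets with liftings $F_\alpha$ of Frobenius, each of which raises a local equation of $\Delta$ to its $p$-th power. Then $F_\alpha^*/p$ induces a $p$-linear map $\zeta_\alpha\colon\Omega_\Delta\to\Omega_\Delta$ modulo $p$, and the derivation $(F_\beta^*-F_\alpha^*)/p$ induces a $p$-linear map $h_{\alpha\beta}\colon\Omega_\Delta\to\CO_Y$. In terms of \v Cech cocycles define $\Phi\colon\Gr(L)\to H(L)$ by
\begin{equation}\label{Phi}
f\otimes\eta\ \mapsto\ \bigl(f^p\zeta_\alpha(\eta),\,f^ph_{\alpha\beta}(\eta)\bigr),\qquad (f_{\alpha\beta})\ \mapsto\ (0,f_{\alpha\beta}^p).
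\end{equation}
This is the logarithmic quasi-isomorphism of Deligne and Illusie \cite[\S2, \S4.2]{DI} tensored with $L$, so $\Phi$ is a $p$-linear bijection. The formulas make sense equally for families of line bundles.

By a \emph{digit} we mean a divisor $D=\sum_{P\in\Delta}d_PP$ with $0\le d_P<p$. For any digit the natural map
\begin{equation}\label{Digit}
H(L)\longrightarrow\BH^1\bigl(L^p(D)\to L^p(D)\otimes\Omega_\Delta\bigr)
\end{equation}
is an isomorphism, because on the successive quotients of the pole order filtration at $P$ the connection acts by the units $-1,\ldots,-d_P$.

By a \emph{chain} we mean a sequence of line bundles $L_0,L_1,\ldots$ together with digits $D_t$, such that $L_{t+1}=L_t^p(D_t)$ and $H^0(L_t)=H^1(L_t\otimes\Omega_\Delta)=0$ for all~$t$. By Riemann--Roch each $\Gr(L_t)$ then has dimension
\[h\ :=\ 2g_Y-2+|\Delta|,\]
and (\ref{Digit}) yields exact sequences
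\[0\longrightarrow\Fil_{t+1}\longrightarrow H(L_t)\longrightarrow H^1(L_{t+1})\longrightarrow0\]
with $\Fil_{t+1}:=H^0(L_{t+1}\otimes\Omega_\Delta)$. We try to decompose each $\Gr(L_t)$ into a direct sum of non-zero subspaces, called \emph{pieces}. The pieces of $\Gr(L_0)$ are the non-zero ones among its two summands. Given the pieces $B$ of $\Gr(L_t)$, we require that
\[\Fil_{t+1}\ =\ \bigoplus_B\ \bigl(\Fil_{t+1}\cap\Phi(B)\bigr).\]
If this holds, the pieces of $\Gr(L_{t+1})$ are the non-zero ones among the spaces $\Fil_{t+1}\cap\Phi(B)$ and the images of the $\Phi(B)$ in $H^1(L_{t+1})$. We call the chain \emph{split} if the requirement is met for all~$t$. The number of pieces is then non-decreasing in $t$ and at most~$h$. It stays the same from $t$ to $t+1$ if and only if $\Fil_{t+1}$ is the sum of some of the~$\Phi(B)$.

\medskip
Let $\CS_p$ denote the set of $\chi\in\BT$ of finite order prime to $p$ such that $\Jac(X_\chi)$ has complex multiplication. Recall that this property passes from a curve to its quotients.

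\begin{Prop}\label{Split}
For any non-trivial $\chi\in\CS_p$, the reductions of the line bundles $L_{\chi^{p^t}}$, with $\Delta=\Delta_\chi$ and the digits given by (\ref{Power}), form a split chain.
\end{Prop}

\begin{Proof}
By \cite[Exp.\;XIII]{SGA1} the covering $X_\chi$ extends to a smooth curve over $W$ with connected fibers, tamely ramified over $Y$ along~$\Delta$. The covering group acts trivially on $H^0(\CO)$ and $H^1(\Omega)$ of the special fiber, so we obtain a chain.

The $F_\alpha$ extend uniquely to liftings of Frobenius on~$X_\chi$. The crystalline Frobenius sends a regular differential $\omega$ to the cocycle $(F_\alpha^*\omega,\int_{F_\alpha}^{F_\beta}\omega)$, where the integral stands for its Taylor series. The $m$-th term of this series is divisible by $p^m/m$, and hence by $p^2$ if $m\ge2$. Therefore $\Phi$ is induced by $p^{-1}\phi$ on the first summand and by $\phi$ on the second (compare \cite[\S5.2]{HW}). Proposition~\ref{Lattice} now shows by induction on $t$ that every piece is a sum of spaces $H_w/pH_w$ and that the requirement is met.
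\end{Proof}

\section{Variation of the line bundle}
\label{Bundle}

In a family of chains, the degrees of the Hodge bundles grow like $p^{2t}$, whereas $\Phi$ multiplies degrees only by~$p$. We use this to show that split chains cannot move.

Let $\Gamma$ be a smooth connected projective curve over $k'$ and $\pi\colon Y\times\Gamma\to\Gamma$ the projection. Let $\CL_0$ be a line bundle on $Y\times\Gamma$ that is trivial along $\{P_0\}\times\Gamma$ for some point $P_0$ and defines a non-constant morphism $\Gamma\to\Pic(Y)$. Then $\theta:=-\deg R\pi_*\CL_0$ is the degree of the pullback of a theta divisor and thus a positive integer. For given digits put $\CL_{t+1}:=\CL_t^p(D_t)$, and suppose that this is a split chain over the geometric generic point of~$\Gamma$. For $t\ge1$ we have exact sequences $0\to\CF_t\to\CH_t\to\CG_t$ with
\[\CF_t:=\pi_*(\CL_t\otimes\Omega_\Delta),\qquad\CH_t:=R^1\pi_*(\CL_t\to\CL_t\otimes\Omega_\Delta),\qquad\CG_t:=R^1\pi_*\CL_t.\]
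Let $\tau_t$ be the length of the torsion sheaf $R^1\pi_*(\CL_t\otimes\Omega_\Delta)$. Let $\tilde\CF_t$ be the saturation of $\CF_t$ in $\CH_t/{\rm torsion}$, and let $\lambda_t$ be the length of $\tilde\CF_t/\CF_t$. Note that $\lambda_t$ is at most the length of the torsion of~$\CG_t$.

\begin{Lem}\label{Degree}
If $\tau_t\le\tau p^{2t}$ and $\lambda_t\le\lambda p^{2t}$ for all $t\ge1$, then $\theta\le\tau+\lambda+\lambda h/(p-1)$.
\end{Lem}

\begin{Proof}
Numerically $c_1(\CL_t)$ is a multiple of $\{P_0\}\times\Gamma$ plus $p^t$ times a fixed class orthogonal to the fibers of both projections. By Grothendieck--Riemann--Roch it follows that $\deg\CF_t=-\theta p^{2t}+\tau_t$.

The pieces are defined over the function field of $\Gamma$, and their number is constant for $t\ge t_0$, say. Decompose each piece at level $t_0$ into lines. The image under $\Phi$ of such a line spans a line which either lies in $\Fil_{t_0+1}$ or projects to a line in the quotient. In this way we obtain a decomposition of the pieces at level $t_0+1$ into lines, and so on. Let $\CN_{t,1},\ldots,\CN_{t,h}$ be the corresponding line subbundles of $\CF_t$ or of $\CG_t/{\rm torsion}$.

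By (\ref{Phi}) the Frobenius pullback of $\CN_{t,j}$ maps injectively to $\CH_{t+1}/{\rm torsion}$. Either it lands in $\tilde\CF_{t+1}$, or it maps non-trivially to $\CG_{t+1}/{\rm torsion}$. In both cases
\[\deg\CN_{t+1,j}\ \ge\ p\deg\CN_{t,j}-\lambda_{t+1}.\]
Summing a geometric series we find a constant $c>0$ with $\deg\CN_{t,j}\ge-cp^t-\lambda p^{2t+1}/(p-1)$. The pullbacks that land in $\tilde\CF_{t+1}$ form generically a direct sum decomposition of it. Hence
\[(\tau+\lambda-\theta)\,p^{2t+2}\ \ge\ \deg\tilde\CF_{t+1}\ \ge\ -h\Bigl(cp^{t+1}+\frac{\lambda p^{2t+2}}{p-1}\Bigr).\]
Divide by $p^{2t+2}$ and let $t\to\infty$.
\end{Proof}

\begin{Prop}\label{FiniteL}
The line bundles $L_\chi$ on $Y_{\bar\BQ}$ for all ramified $\chi\in\CS_p$ fall into finitely many isomorphism classes. If $g_Y\ge2$, the same holds for the unramified $\chi\in\CS_p$.
\end{Prop}

\begin{Proof}
We first prove this for the reductions $\bar L_\chi\in\Pic(Y)(k)$. To an irreducible closed subvariety $V\subset\Pic(Y_k)$ of positive dimension we associate a curve $\Gamma$ over an extension $k'$ of~$k$: the normalization of the intersection of $V$ with $\dim V-1$ generic hyperplanes in a projective embedding. The generic point of $\Gamma$ maps to that of $V$, and if $\dim V\ge2$, the image of $\Gamma$ contains no point of $V(k)$. We let $\CL_0$ be the pullback of the Poincar\'e bundle. Observe that for given digits, being split in the first $t$ steps is a constructible condition on~$V$. If it holds on a dense subset, it therefore holds at the generic point.

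Suppose that the ramified $\chi\in\CS_p$ give infinitely many~$\bar L_\chi$. We may restrict to characters with the same $\Delta_\chi=\Delta$ and the same $\deg L_\chi$. As there are only finitely many digits, we can choose $D_0,D_1,\ldots$ successively such that for every $t$ the characters whose first digits are $D_0,\ldots,D_t$ still give infinitely many~$\bar L_\chi$. The Zariski closures of these sets decrease and thus become stationary. Let $V$ be a component of positive dimension of the limit. By Proposition~\ref{Split} the chain over the generic point of $\Gamma$ is split. On every fiber the degree of $\CL_t$ lies strictly between $-|\Delta|$ and $0$, so $\tau_t=0$ and $\CG_t$ is locally free. Lemma~\ref{Degree} gives $\theta\le0$, a contradiction.

Suppose next that $g_Y\ge2$ and that the unramified $\chi\in\CS_p$ give infinitely many~$\bar L_\chi$. Now $\Delta=\emptyset$ and all digits are zero. The Zariski closure $\bar\CS$ of these points in $\Jac(Y_k)$ is stable under multiplication by all integers, and the chain over the generic point of any component of positive dimension is split. By duality both $\tau_t$ and the length of the torsion of $\CG_t$ are equal to the length of the subscheme of $\Gamma$ over which $\CL_t$ is trivial. If $\bar\CS$ has a component $V$ of dimension $\ge2$, this subscheme is empty and we get the same contradiction.

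Otherwise some one-dimensional component $V$ is mapped to itself by $2^m$ for some $m\ge1$. This self-map has degree $4^m$, so $V$ has geometric genus $1$ and is a translate of an elliptic curve $\Gamma\subset\Jac(Y_k)$. As all points over $k$ are torsion, $\Gamma$ itself is a component of~$\bar\CS$. For it Lemma~\ref{Degree} applies with $\tau=\lambda=1$, and since $h=2g_Y-2<p-1$, we find that $\theta\le2$. Here $\CL_0$ is the pullback of the Poincar\'e bundle under a morphism $f\colon Y_k\to\Gamma^\vee$, and $\theta=\deg f$. Since $g_Y\ge2$, it follows that $f$ is a ramified double covering. Its involution acts on $\CF_t$, $\CH_t$ and~$\CG_t$. The invariant parts are cohomology sheaves on the elliptic curve $\Gamma^\vee$ and hence torsion. The anti-invariant part of $\CG_t$ is locally free, because that of $f_*\CO_Y$ has negative degree. Therefore $\lambda_t=0$, and Lemma~\ref{Degree} gives the contradiction $\theta\le1$.

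\medskip
To return to characteristic $0$, let $K$ be a number field over which $Y$ and the points of $\Sigma$ are defined. Any conjugate of $(L_\chi,\nabla)$ over $K$ has the form $(L_{\chi'},\nabla)$, where $\chi'\in\CS_p$ has the same exponents $a_P$ as~$\chi$. Thus $L_{\chi'}\otimes L_\chi^{-1}=L_{\chi'/\chi}$ has finite order prime to~$p$. Its reduction has the same order and lies in a fixed finite set. Hence there is an integer $n\ge1$, independent of $\chi$, such that the class of $L_\chi^n$ lies in $\Pic(Y)(K)$. This group is finitely generated by the Mordell--Weil theorem, and the classes $-n\sum_Pa_P(\chi)P$ are bounded in $\Pic(Y)(K)\otimes\BR$. So there are only finitely many $L_\chi^n$, and hence only finitely many~$L_\chi$.
\end{Proof}

From now until the end of Section~\ref{Def} we consider a sequence $M_i$ and a group $\CM$ as in the conclusion of Proposition~\ref{Limit}, and we assume:
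\begin{equation}\label{Hyp}
\text{Every $X_{M_i}$ has genus $\ge2$ and a jacobian with complex multiplication.}
\end{equation}
Then $\CS_p\cap\CM$ is dense in $\CM$ for all large~$p$. For units $x_1,\ldots,x_r$ on $U$ and $s\in\BR^r$ we write $x^s$ both for the multivalued function $x_1^{s_1}\cdots x_r^{s_r}$ and for its monodromy character.

\begin{Cor}\label{Toric}
There are units $x_1,\ldots,x_r$ on $U$ with $r\ge1$ such that $s\mapsto x^s$ is an isomorphism from $\BR^r/\BZ^r$ to the identity component of~$\CM$.
\end{Cor}

\begin{Proof}
The characters $x^s$, for all tuples of units, form a subtorus $\BT_0<\BT$. An isomorphism $L_{\chi'}\cong L_\chi$ is multiplication by a multivalued function with monodromy $\chi/\chi'$, some power of which is a unit on~$U$. So it can exist only if $\chi/\chi'\in\BT_0$.

If $\CM$ has ramified elements, these form an open subset of~$\CM$. If not, the coverings $X_{M_i}\to Y$ are \'etale, so that $g_Y\ge2$. In both cases Proposition~\ref{FiniteL} and density show that finitely many cosets of $\BT_0$ cover a non-empty open subset of~$\CM$. Thus the identity component of $\CM$ is a subtorus of $\BT_0$, and it is non-trivial because $\CM$ is infinite. Finally, if a multiple of a class in $H^1(U,\BZ)$ comes from a unit, then so does the class itself, because the corresponding root of that unit is single-valued. We can therefore represent a basis of the cocharacter lattice by units.
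\end{Proof}

\section{Variation of the exponents}
\label{Expo}

Let $\Sigma_\infty\subset\Sigma$ be the set of zeros and poles of the $x_j$, put $V:=Y\setminus\Sigma_\infty$, and let $v_P:=(\ord_Px_j)_j\in\BZ^r$. The morphism $x\colon V\to\BG_m^r$ is finite, and the $v_P$ span~$\BR^r$. Choose an element $\chi_0$ of finite order in each connected component of $\CM$, taking $\chi_0=1$ in the identity component. For the moment fix one of them and put
\[L:=L_{\chi_0},\qquad a_P:=a_P(\chi_0),\qquad\Delta:=\Sigma_\infty\cup\Delta_{\chi_0}.\]
The hyperplanes $a_P+s\cdot v_P\in\BZ$ for $P\in\Sigma_\infty$ cut $\BR^r$ into bounded open \emph{chambers}, of which there are finitely many modulo~$\BZ^r$. For a chamber $I$ the divisor
\[D_I\ :=\ \sum_{P\in\Sigma_\infty}\lfloor a_P+s\cdot v_P\rfloor P\]
is independent of $s\in I$. For rational $s\in I$, multiplication by $x^s$ identifies $L(D_I)$ with $L_{\chi_0x^s}$, and the connection of the latter becomes $\nabla_s:=\nabla+\sum_js_j\,dx_j/x_j$.

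Now regard the $s_j$ as indeterminates, put $\BK:=\BC(s_1,\ldots,s_r)$, and let $\mathbf H$ be the cokernel of
\[\nabla_s\colon\ H^0(V,L)\otimes\BK\longrightarrow H^0(V,L\otimes\Omega_\Delta)\otimes\BK.\]
Let $F_I\subset\mathbf H$ be the $\BK$-subspace spanned by the image of $\Omega_I:=H^0(Y,L(D_I)\otimes\Omega_\Delta)$. For $m\in\BZ^r$ the substitution $\eta(s)\mapsto x^m\eta(s+m)$ induces a semilinear automorphism $T^m$ of $\mathbf H$ with $T^mF_I=F_{I-m}$.

\begin{Prop}\label{Periodic}
There is an integer $N\ge1$ such that $T^mF_I=F_I$ for all chambers $I$ and all $m\in N\BZ^r$.
\end{Prop}

\begin{Proof}
It suffices to show that for every chamber $I$ and every standard basis vector $e\in\BZ^r$ we have $F_{I+ne}=F_I$ for some $1\le n\le2^h$. Suppose not. Put $B_n:=H^0(Y,L(\max\{D_I,D_{I+ne}\}))$. Then over $\BK$ we have
\begin{equation}\label{Differ}
\Omega_I+\nabla_sB_n\ \ne\ \Omega_{I+ne}+\nabla_sB_n\qquad\text{for all $1\le n\le2^h$.}
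\end{equation}
This is a statement about ranks of finitely many matrices with entries in $\bar\BQ[s]$. Taking a product of suitable minors, we find a non-zero polynomial $Q\in\bar\BQ[s]$ such that, for all large $p$, the analogue of (\ref{Differ}) on $Y_k$ holds at every point $s\in k^r$ with $Q(s)\ne0$.

Choose a large prime $p$ that is congruent to $1$ modulo the order of~$\chi_0$. Call $s\in\BR^r$ \emph{general} if for every $t\ge0$ the point $p^ts$ lies in a chamber, denoted $I_t(s)$. For general $s$ the line bundles $L_t:=L(D_{I_t(s)})$ on $Y_k$ form a split chain, with the transition maps induced by $L^p\to L_{\chi_0^p}=L$. Indeed, any initial segment of this sequence is unchanged if we move $s$ slightly, so we may assume that $\chi_0x^s\in\CS_p$ and apply Proposition~\ref{Split}. Observe also that $I_t(s)$ determines $I_0(s),\ldots,I_{t-1}(s)$, because $p(a_P+s\cdot v_P)$ and $a_P+ps\cdot v_P$ differ by the integer $(p-1)a_P$.

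Among all general $s$ and all $t$, choose a pair for which $\Gr(L_t)$ has the largest number of pieces, and put $I':=I_t(s)$. Every chamber $I''\subset pI'$ occurs as the next term of such a chain with the same initial segment. By maximality, the image of $\Omega_{I''}$ in $H(L_t)$ is therefore a sum of spaces $\Phi(B)$, where $B$ runs through some of the pieces of $\Gr(L_t)$. \emph{Thus as $I''$ varies, this image takes at most $2^h$ values.}

There is a constant $c>0$, independent of $p$ and $I'$, and a cube in $\BZ^r$ of side at least $cp$, such that $I+m+je\subset pI'$ for all $m$ in the cube and all $0\le j\le2^h$. For each such $m$, two of these $2^h+1$ chambers give the same image, say $I+m'$ and $I+m'+ne$ with $m'=m+je$ and $1\le n\le2^h$. Apply (\ref{Digit}) to the maximum of the two corresponding digits. It shows that $\Omega_{I+m'}$ and $\Omega_{I+m'+ne}$ agree modulo $\nabla(x^{-m'}B_n)$. After multiplication by $x^{m'}$, this says that (\ref{Differ}) fails on $Y_k$ at $s=-m'$.

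Consequently the polynomial $\prod_{j=0}^{2^h}Q(-m-je)$ in the variable $m$ vanishes modulo $p$ on the whole cube. As it is non-zero and independent of $p$, this is impossible for large~$p$.
\end{Proof}

Fix a number $N$ that works for all our $\chi_0$; any multiple of it would serve as well. Put $y_j:=x_j^N$, let $C$ be the normalization of the image of $y\colon V\to\BG_m^r$, and let $\bar C$ be its smooth completion. We obtain a finite morphism $\psi\colon Y\to\bar C$ with $\psi^{-1}(C)=V$.

Let $\rho$ be a local system with finite monodromy on a dense open subset of~$\bar C$. Write the eigenvalues of its local monodromy at $P\in\bar C$ as $\exp(2\pi i\,\alpha_{P,j})$ with $0\le\alpha_{P,j}<1$. The number of $j$ with $\alpha_{P,j}\ne0$ is called the \emph{drop} of $\rho$ at~$P$. The locally bounded multivalued holomorphic functions with monodromy $\rho$ form a vector bundle $E_\rho$ on $\bar C$, and we put $h^{0,1}(\rho):=\dim H^1(\bar C,E_\rho)$. By Serre duality $h^{1,0}(\rho):=h^{0,1}(\rho^\vee)$ is the dimension of the space of square integrable holomorphic differentials with monodromy~$\rho$. If $\rho$ is irreducible and non-trivial of rank $d$, Riemann--Roch gives the Chevalley--Weil formula
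\begin{equation}\label{CW}
h^{0,1}(\rho)\ =\ d\,(g_{\bar C}-1)+\sum_{P,j}\alpha_{P,j}.
\end{equation}
We call $\rho$ \emph{definite} if $h^{1,0}(\rho)=0$ or $h^{0,1}(\rho)=0$.

\begin{Prop}\label{Definite}
Let $\rho$ be an irreducible constituent of $\psi_*\chi_0$. Then $\rho\otimes y^{s/N}$ is definite for every rational point $s$ of every chamber~$I$.
\end{Prop}

\begin{Proof}
Let $\epsilon$ be an idempotent endomorphism of $\psi_*\chi_0$ with image~$\rho$. The terms of the complex $\psi_*(L(D_I)\to L(D_I)\otimes\Omega_\Delta)$ are the sheaves of locally bounded functions and of locally square integrable differentials with monodromy $\psi_*\chi_0\otimes y^{s/N}$. Thus $\epsilon$ acts on them, and it commutes with $\nabla_s$ also when $s$ is an indeterminate. Over $\BK$ the first hypercohomology of this complex is $\mathbf H$, because the residues along $\Sigma_\infty$ are not integers. Moreover $H^0(L(D_I))=H^1(L(D_I)\otimes\Omega_\Delta)=0$. It follows that
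\[\dim_\BK\epsilon F_I=h^{1,0}(\rho\otimes y^{s/N})\qquad\text{and}\qquad\dim_\BK\epsilon\mathbf H/\epsilon F_I=h^{0,1}(\rho\otimes y^{s/N}).\]
By Proposition~\ref{Periodic} it now suffices to show that $\epsilon\mathbf H$ has no non-zero proper subspace that is stable under all $T^m$ with $m\in N\BZ^r$.

For this we use the algebraic Mellin transform, as in Loeser and Sabbah \cite{LS}; for the facts on $D$-modules see \cite[Ch.\;3 and 7]{HTT}. Let $\CE$ be the minimal extension to $C$ of the connection $E_\rho$. It is a simple regular holonomic $D$-module. Over $C$ the image of $\epsilon$ on the above complex is quasi-isomorphic to the de Rham complex of $\CE$, as one sees locally for each exponent $\alpha_{P,j}$ separately. The morphism $C\to\BG_m^r$ is finite and birational onto its image, so the direct image of $\CE$ is again a minimal extension and hence simple. By definition this direct image, as a right module, is the cokernel of
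\[\nabla_s\colon\ H^0(C,\CE)[s]\longrightarrow H^0(C,\CE\otimes\Omega_C)[s],\]
where $y_j\partial/\partial y_j$ acts as $s_j/N$ and $y^m$ acts as $T^{Nm}$. Its tensor product with $\BK$ over $\BC[s]$ is $\epsilon\mathbf H$. Any non-zero stable subspace of $\epsilon\mathbf H$ meets the image of this simple module non-trivially, so it contains that image and is equal to $\epsilon\mathbf H$.
\end{Proof}

\section{Definite local systems}
\label{Def}

We keep the notation of the preceding section. For $P\in\bar C\setminus C$ put $w_P:=(\ord_Py_j)_j$. These vectors are non-zero, span $\BR^r$, and have sum zero. Twisting by $y^s$ adds $s\cdot w_P$ to the exponents at~$P$. Let $\rho$ be an irreducible constituent of some $\psi_*\chi_0$, let $d$ be its rank, and let $\delta$ be its \emph{total drop}, that is, the sum of its drops at the points of~$C$. By Proposition~\ref{Definite} the twist $\rho\otimes y^s$ is definite for all rational $s$ outside a locally finite union of hyperplanes. We call such $s$ generic.

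\begin{Prop}\label{RankTwo}
If $r\ge2$, then $C$ is $\BP^1$ minus three points, and $d=1$ and $\delta=0$.
\end{Prop}

\begin{Proof}
Put $n:=|\bar C\setminus C|\ge3$, and consider first the trivial constituent of~$\psi_*1$. For small generic $s$ let $\nu(s)$ be the number of $P$ with $s\cdot w_P<0$, so that $1\le\nu(s)\le n-1$. By (\ref{CW}) the Hodge numbers of $y^s$ are $g_{\bar C}-1+\nu(s)$ and $g_{\bar C}-1+n-\nu(s)$. Thus $g_{\bar C}=0$ and $\nu(s)\in\{1,n-1\}$.

Move from $s$ to $-s$, crossing one hyperplane $w_P^\perp$ at a time. At some crossing $\nu$ changes by $n-2$, so at least $n-2$ of the $w_P$ are positive multiples of a single vector~$w$. At least two of the $w_P$ lie off the line $\BR w$. Hence exactly two do, and as their sum is a negative multiple of $w$, they are not proportional. Crossing the hyperplane of one of them changes $\nu$ by~$1$. Therefore $n=3$, and no two of the $w_P$ are proportional.

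For arbitrary $\rho$ and generic $s$ the two Hodge numbers of $\rho\otimes y^s$ now have sum $d+\delta$, so $h^{0,1}$ can only jump by $\pm(d+\delta)$. By (\ref{CW}), crossing a hyperplane $\alpha_{P,j}+s\cdot w_P\in\BZ$ at a general point changes $h^{0,1}$ by the multiplicity of $\alpha_{P,j}$, which lies between $1$ and~$d$. Thus $\delta=0$ and all three local monodromies are scalar. As $\rho$ is irreducible, it follows that $d=1$.
\end{Proof}

\begin{Prop}\label{RankOne}
If $r=1$, then $C=\BG_m$ and $\delta\le1$.
\end{Prop}

\begin{Proof}
The first assertion is clear. Assume that $\delta>0$, so that all twists of $\rho$ are non-trivial. For generic $s$ the Hodge numbers of $\rho\otimes y^s$ have sum~$\delta$. Take any rational $s_0$, let $(q,q')$ be the pair $(h^{0,1},h^{1,0})$ for $\rho\otimes y^{s_0}$, and let $m_0$ and $m_\infty$ be the multiplicities of the eigenvalue $1$ in its local monodromy at $0$ and~$\infty$. By (\ref{CW}) the pair becomes $(q+m_\infty,q'+m_0)$ slightly to the right of $s_0$ and $(q+m_0,q'+m_\infty)$ slightly to the left. If $m_0>0$, definiteness on the right gives $q=0$, and then definiteness on the left gives $m_0=\delta$. The same holds for~$m_\infty$. Thus every eigenvalue of the local monodromy of $\rho$ at $0$ or $\infty$ has multiplicity~$\delta$.

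We now compute the index of rigidity of Katz \cite[\S1.1]{Katz}. The drop of $\rho\otimes\rho^\vee$ at $0$ and at $\infty$ is $d^2-d\delta$. At a point of $\BG_m$ where $\rho$ has drop $\delta_P$, it is at most $d^2-(d-\delta_P)^2-\delta_P$. The Euler characteristic of the direct image of $\rho\otimes\rho^\vee$ on $\BP^1$ is $2d^2$ minus the sum of all drops. It is at most $2$, because $H^0$ and $H^2$ have dimension~$1$. Hence
\[2\ \ge\ 2d\delta-\sum_P(2d\delta_P-\delta_P^2-\delta_P)\ =\ \sum_P(\delta_P^2+\delta_P)\ \ge\ 2\delta,\]
as desired.
\end{Proof}

\begin{Cor}\label{Dichotomy}
Under the assumption (\ref{Hyp}) one of the following holds:
\begin{enumerate}
\item[(a)] Every $X_{M_i}$ is of abelian type.
\item[(b)] We have $r=1$, and for every $i$ each irreducible constituent of the direct image of the constant sheaf under $y\colon X_{M_i}\to\BP^1$ has total drop $\le1$ on~$\BG_m$.
\end{enumerate}
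\end{Cor}

\begin{Proof}
The direct image of the constant sheaf under $X_{M_i}\to\bar C$ is the sum of the $\psi_*\chi$ for $\chi\in M_i$, and $\psi_*(\chi_0x^s)=\psi_*\chi_0\otimes y^{s/N}$. If $r=1$, Proposition~\ref{RankOne} gives (b). If $r\ge2$, Proposition~\ref{RankTwo} shows that this is a sum of local systems of rank $1$ on $\BP^1$ minus three points. So the covering $X_{M_i}\to\bar C$ is unramified over $C$ and has abelian monodromy group, which gives~(a).
\end{Proof}

\section{Application to curves with many automorphisms}
\label{Appl}

We now prove Theorem~\ref{Main}. The implication (b)$\Rightarrow$(a) is classical (see \cite{Wolfart2000}). A curve of abelian type is a Fermat quotient, because its function field lies in $\BC(t^{1/n},(1-t)^{1/n})$ for some~$n$. The Fermat curve $\xi^{4n}+1=2\eta^{4n}$ maps onto $Z_n$ by
\[u=\frac{\eta^4}{\xi^2},\qquad v=\frac{\xi^n-\xi^{-n}}{\sqrt2},\qquad w=\frac{\eta^2}{\xi}\cdot\frac{\xi^n+\xi^{-n}}{\sqrt2}.\]
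Thus (c) implies (b). For the implication (a)$\Rightarrow$(c) we need a fact about finite groups. The drop of a group element in a representation is the codimension of its fixed space.

\begin{Lem}\label{Group}
Let $H$ be a non-abelian finite group.
\begin{enumerate}
\item[(a)] The sum of its irreducible representations of dimension $>1$ is faithful.
\item[(b)] Suppose that $1\ne\gamma\in H$ has drop $\le1$ in every irreducible representation. Then $\gamma$ has order $2$, and every irreducible representation of dimension $>1$ has dimension $2$ and is non-trivial on~$\gamma$.
\end{enumerate}
\end{Lem}

\begin{Proof}
These representations are permuted by twisting with linear characters. An element in all their kernels is therefore killed by all linear characters as well, whence (a).

Let $e$ be the order of $\gamma$ and $l$ the number of linear characters of~$H$. The drop of $\gamma$ in the regular representation is $|H|(1-1/e)$, and the linear characters contribute at most $l(1-1/e)$ to it. An irreducible representation of dimension $d\ge2$ occurs $d$ times and so contributes at most $d\le d^2/2\le d^2(1-1/e)$. Since $l+\sum d^2=|H|$, all these inequalities are equalities, whence~(b).
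\end{Proof}

Suppose that Theorem~\ref{Main} fails for some bound~$d$. Then there are curves $X_i$ as in the theorem, with genus tending to infinity, that satisfy (a) but not (c). By Riemann--Hurwitz the orders of the groups $G_i:=\Aut(X_i)$ tend to infinity. Each $G_i$ has a normal abelian subgroup $A_i$ of index $\le d!$. There are only finitely many coverings of $\BP^1$ of bounded degree that are unramified outside $\{0,1,\infty\}$, and they are defined over~$\bar\BQ$. After passing to a subsequence we can therefore identify all $A_i\backslash X_i\to G_i\backslash X_i$ with a single Galois covering $Y\to\BP^1$, say with group~$\bar G$.

Let $\Sigma\subset Y$ be the preimage of $\{0,1,\infty\}$. Then $X_i=X_{M_i}$ for finite $\bar G$-invariant subgroups $M_i<\BT$ with $|M_i|\to\infty$. After passing to a further subsequence we are in the situation of Corollary~\ref{Dichotomy}, and by assumption in case~(b).

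The group $\CM$ is $\bar G$-invariant, so every element of $\bar G$ sends $x$ to a constant multiple of $x^{\pm1}$. On the subgroup $\bar G^+$ where the sign is $+$, these constants are roots of unity. Taking $N$ divisible by $|\bar G|$, we may assume that $y=x^N$ is $\bar G^+$-invariant. Fix one index, write $X:=X_i$ and $G:=G_i$, and let $G^+<G$ be the preimage of~$\bar G^+$. Then $y$ is a function on $G^+\backslash X$ whose zeros and poles lie above $\{0,1,\infty\}$.

If $[G:G^+]=2$, then $G^+\backslash X$ is a double covering of $\BP^1$ branched over two of the three points. It has a coordinate $t$ on which $G/G^+$ acts by $t\mapsto1/t$, such that the points above $\{0,1,\infty\}$ are $t=0,\infty,\pm1$. As this involution changes the sign of the divisor of $y$, we have $y=ct^m$. If $G^+=G$, then after permuting the three points we have either $y=ct^m$, or $y=c(t^a(1-t)^b)^m$ with coprime $a,b\ge1$. In all cases we write $y=cf^m$ with $f=t$ or $f=t^a(1-t)^b$.

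We regard representations of $G^+$ as local systems on an open subset of the $t$-line. By Frobenius reciprocity and Corollary~\ref{Dichotomy}\,(b) we have:
\begin{equation}\label{Pull}
\parbox{.85\textwidth}{Every irreducible constituent of $f_*\rho$, for any representation $\rho$ of $G^+$, embeds into the pullback under $z\mapsto cz^m$ of a local system with finite monodromy and total drop $\le1$ on~$\BG_m$. In particular it has drop $\le1$ at each point of~$\BG_m$.}
\end{equation}
We distinguish three cases and show in each that $X$ occurs in Table~\ref{TheTable}. This contradiction will finish the proof.

\medskip\noindent
\emph{Case 1: $f=t$, and at most one of the points $\pm1$ is a branch point of $X\to G^+\backslash X$.}
We may assume that the branch points are $0,1,\infty$, with local monodromies $\gamma_0\gamma_1\gamma_\infty=1$, and that $G^+$ is not abelian. By (\ref{Pull}) and Lemma~\ref{Group}\,(b) the element $\gamma_1$ has order $2$, and the irreducible characters of $G^+$ have degrees $1$ and~$2$. By \cite[Thm.\;12.11]{Isaacs} a group with this property has an abelian subgroup of index $2$ or a center of index~$8$. In the second case the quotient by the center, being generated by two elements, has an element of order $4$, so again there is an abelian subgroup of index~$2$.

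One of $\gamma_0$ and $\gamma_\infty$, say $\gamma_\infty$, lies outside this subgroup, and then $\gamma_\infty^2$ is central. Thus $A:=\langle\gamma_0,\gamma_\infty^2\rangle$ is abelian. It is normalized by $\gamma_1$, because $\gamma_1\gamma_0\gamma_1=\gamma_0^{-1}\gamma_\infty^{-2}$. Hence it has index $2$ in $G^+$ and does not contain~$\gamma_1$. The curve $A\backslash X$ is the double covering of the $t$-line branched over $1$ and $\infty$, and $X\to A\backslash X$ is branched only at the three points above $0$ and~$\infty$. So $X$ is of abelian type.

\medskip\noindent
\emph{Case 2: $f=t$, and both $1$ and $-1$ are branch points.}
Here $[G:G^+]=2$. Since $G$ is the full automorphism group, the involution $\iota\colon t\mapsto-t$ does not lift to~$X$. Let $\rho$ be an irreducible representation of $G^+$ with non-zero drop at both $\pm1$. Then the exponent $m$ in (\ref{Pull}) is even, so the pullback there contains both $\rho$ and~$\iota^*\rho$. As it has drop $1$ at $t=1$, it follows that $\iota^*\rho\cong\rho$. If $G^+$ were not abelian, Lemma~\ref{Group} would show that a faithful representation of $G^+$ is invariant under $\iota$, and $\iota$ would lift. Thus $G^+$ is abelian.

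Its characters are those of certain functions $t^{a_0}(t-1)^{a_+}(t+1)^{a_-}$, and the pairs $(a_+,a_-)$ form a subgroup $B<(\BQ/\BZ)^2$. By the above, every pair satisfies $a_+=0$ or $a_-=0$ or $a_+=a_-$. None of these equations holds on all of $B$, because both points are branch points and $\iota$ does not lift. As no group is a union of two proper subgroups, $B$ contains non-zero elements $(a,0)$ and $(0,b)$. For any two such, $(a,\pm b)\in B$ forces $a=b=\frac12$. It follows that $B=\{0,\frac12\}^2$. Therefore
\[\BC(X)\ =\ \BC\Bigl(u,\ \sqrt{u^\alpha(u^n-1)},\ \sqrt{u^\beta(u^n+1)}\,\Bigr)\]
with $u^n=t$ for some $n\ge1$ and $\alpha,\beta\in\{0,1\}$. An element of $G\setminus G^+$ sends $u$ to a constant multiple of~$1/u$. As it fixes the points $t=\pm1$, it preserves the class of $u^\alpha(u^n-1)$ modulo squares in $\BC(u)$, so $n$ is even. The substitution $u\mapsto e^{\pi i/n}u$ interchanges $\alpha$ and $\beta$, and $\alpha\ne\beta$ because $\iota$ does not lift. Thus $X\cong Z_n$.

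\medskip\noindent
\emph{Case 3: $G^+=G$ and $f=t^a(1-t)^b$.}
We claim that $G$ is abelian, so that $X$ is of abelian type. If not, consider any irreducible representation $\rho$ of dimension $\ge2$. The map $f$ has degree $n:=a+b$ and a single critical point $t_0$ outside $\{0,1,\infty\}$, which is simple. So the drop of $f_*\rho$ at $z_0:=f(t_0)$ is $\dim\rho$. By (\ref{Pull}) at least two irreducible constituents of $f_*\rho$ are ramified at~$z_0$. Let $R$ be the normalization of the complement of the diagonal in the curve $f(t)=f(t')$, with its projections $\pr_1$ and~$\pr_2$. Then
\[\End(f_*\rho)\ =\ \BC\oplus\Hom(\pr_1^*\rho,\pr_2^*\rho),\]
so there is a non-zero homomorphism $\vartheta\colon\pr_1^*\rho\to\pr_2^*\rho$.

If $n=2$, this says that every such $\rho$ is invariant under $t\mapsto1-t$. By Lemma~\ref{Group}\,(a) this involution lifts to $X$, contradicting $G=\Aut(X)$.

Suppose that $n\ge3$. The monodromy group of $f$ is generated by an $n$-cycle and a transposition of two letters at distance $a$ along that cycle. As $a$ is prime to $n$, it is~$S_n$. So $R$ is connected and $\pr_1$ has the primitive monodromy group~$S_{n-1}$. Moreover $\pr_1$ is branched over the points of $f^{-1}(z_0)\setminus\{t_0\}$, over which $X$ is unramified. Hence $R$ and $X$ are linearly disjoint over the $t$-line, and $\pr_1^*\rho$ is irreducible. So is $\pr_2^*\rho$. It follows that $\End(f_*\rho)$ has dimension $2$, and that we can scale $\vartheta$ to be an isometry for an invariant metric on~$\rho$. Thus $f_*\rho$ is the orthogonal sum of two non-isomorphic irreducible constituents, both ramified at $z_0$, and $\vartheta$ acts on each of them by a scalar.

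A fiber of $f_*\rho$ near $z_0$ is the orthogonal sum of $n$ fibers of $\rho$, the first two of which we take to be those near~$t_0$. On it $\vartheta$ is a block matrix whose diagonal blocks are zero and whose other blocks are isometries. Each constituent contains an eigenvector of the local monodromy with eigenvalue $-1$, which has the form $(\xi,\xi',0,\ldots,0)$ with $\|\xi\|=\|\xi'\|\ne0$. The first component of its image under $\vartheta$ has norm~$\|\xi'\|$. So both scalars have absolute value $1$, and $\vartheta$ is unitary on~$f_*\rho$. But it multiplies the norm of $(\xi,0,\ldots,0)$ by $\sqrt{n-1}>1$. This contradiction proves the claim and completes the proof of Theorem~\ref{Main}. \hfill$\square$

\section{Curves of bounded gonality}
\label{Gon}

Theorem~\ref{MainGon} follows from Theorem~\ref{Main} and the next proposition, whose proof is a standard application of Castelnuovo's inequality.

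\begin{Prop}\label{Jordan}
Let $X$ be a curve of genus $\ge2$ with a non-constant function $f$ of degree $\le d$. Then $\Aut(X)$ has an abelian subgroup whose index is bounded in terms of~$d$.
\end{Prop}

\begin{Proof}
Let $F\subset\BC(X)$ be the field generated by the conjugates of $f$ under $\Aut(X)$. It arises from $\BC(f)$ by adjoining at most $\log_2d$ of them, one at a time. By Castelnuovo's inequality \cite[Thm.\;3.11.3]{Sti}, each step leads from a field of genus $\gamma$ to one of genus at most $d\gamma+(d-1)^2$. So the genus of $F$ is bounded.

The kernel $N$ of the action of $\Aut(X)$ on $F$ has order $\le d$. The image has an abelian subgroup of bounded index generated by at most two elements: a cyclic group if $F$ has genus $0$, a group of translations in genus $1$, and the trivial group otherwise. The centralizer $H$ of $N$ in the preimage of this subgroup has bounded index in $\Aut(X)$. It is a central extension of an abelian group with two generators by a group of order $c\le d$. All $c$-th powers in $H$ are therefore central, and the center of $H$ has index at most $c^2$ in~$H$.
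\end{Proof}

\begin{Rem}\label{Examples}
\rm We verify the claims about the two examples in the introduction. In both, every field strictly between $\BC(u)$ and the function field, and the function field itself, has large genus if $n$ is large. By the preceding proof $\BC(u)$ is then stable under all automorphisms. Note also that by Riemann--Hurwitz, a Galois covering of $\BP^1$ of genus $g$ with three branch points has degree at least $2g+1$.

The dihedral group $D_n$ of order $2n$, generated by $u\mapsto e^{2\pi i/n}u$ and $u\mapsto1/u$, lifts to $Z_n$ and yields a group of order $8n$ with three branch points. So $Z_n$ has many automorphisms. For large $n$ there are no further automorphisms, because the branch loci of the two square roots have different sizes and must each be preserved. The only abelian subgroup that could have order $\ge4n-1$ is then the covering group of $u^n\colon Z_n\to\BP^1$, which has four branch points. Thus $Z_n$ is not of abelian type, and both rows of Table~\ref{TheTable} are needed.

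The trigonal curve $v^3=(u^n-1)/(u^n+1)$ for $n\ge2$ has genus $2n-2$. Besides the covering group $C_3$ it has the automorphisms $(u,v)\mapsto(e^{\pi i/n}u,1/v)$ and $(u,v)\mapsto(1/u,-v)$. Together they generate a group of order $12n$ with three branch points, which for large $n$ is the full automorphism group. As the first of the two does not centralize $C_3$, the abelian subgroups then have order at most $3n<2g+1$. Since the genus is even, the curve is not one of the $Z_m$ either. By Theorem~\ref{MainGon} its jacobian does not have complex multiplication once $n$ is large.
\end{Rem}

\end{document}
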